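\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\tP}{\widetilde{\PP}}
\newcommand{\tH}{\widetilde{\mathcal H}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ch}{\operatorname{ch}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Maroni Classes from Local Monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formulas of van der Geer and Kouvidakis for the
classes of effective divisors extending the Maroni divisor to the space of
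admissible covers. We read off the Chern character of the underlying vector
bundle from the local monodromy on the Galois closure. This makes the Hodge
class and the analysis of the singularities of the cover unnecessary.
\end{abstract}
\maketitle

\section{Introduction}

Let $\gamma:C\to\PP^1$ be a simply-branched cover of degree $d$ and genus $g$,
and write $\gamma_*\OO_C=\OO\oplus V^\vee$. Suppose that $g=(d-1)k$. By Ballico
\cite{Ballico} the general cover then has $V\cong\OO(k+1)^{d-1}$. The covers for
which this fails form the Maroni divisor of the Hurwitz space
$\mathcal H_{d,g}$, see \cite{CM,Patel}. Its class was studied on a partial
compactification by Patel \cite{Patel}, and the class of its closure was found
for $d=3$ by Deopurkar and Patel \cite{DP}. For arbitrary $d$, van der Geer and
Kouvidakis \cite{GK} extended it to an effective divisor $\mm_{\rm st}$ on the
space of admissible covers. Their main results express $\mm_{\rm st}$, and the
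smallest divisor obtainable from it by twisting, in terms of boundary classes
\cite[Thms.\ 8.3 and 9.3]{GK}. We reprove these results in full as Theorems
\ref{standard} and \ref{minimal}.

The main task is to find the second Chern class of the extension of $V$ over
the boundary. In \cite{GK} this is done indirectly. The singularities of a
model of the universal cover are determined and resolved, their rationality is
used to relate $c_2(V)$ to the Hodge class, and the formula of Kokotov, Korotkin
and Zograf for the Hodge class \cite{KKZ,GKH} is inserted. The remaining terms
are evaluated after a reduction to one-dimensional bases. The later calculation
of $\ch_2(V)$ on a partial compactification in \cite{DPsyz} also passes through
the Hodge class.

We calculate $\ch(V)$ directly. The monodromy is cyclic around each branch
section, and also around each \emph{whole} exceptional chain of the resolved
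target. On the Galois closure this gives an injection of the direct image of
the structure sheaf into a trivial bundle, whose cokernel is a direct sum of
structure sheaves of Cartier divisors. The result is a closed formula
$$
\ch(V)=d-1+\sum_D\,(e^{D}-1)
$$
with explicit $\QQ$-divisors $D$ (Proposition \ref{key}). A second
simplification is to measure degrees on the tails of a singular fibre. These
diagonalize the intersection form, so every intersection number is a sum of
squares and the optimal twist is found one variable at a time. The proof of
Theorems \ref{standard} and \ref{minimal} uses Ballico's theorem, the local
structure of admissible covers and Grothendieck--Riemann--Roch for the family
of rational curves. A last section derives the complementary formulas of
\cite[Sections 10 and 11]{GK}.

The construction of the divisors is that of \cite{GK}, and Proposition
\ref{general} is a form of \cite[Thm.\ 3.10]{GK}, for which we include a proof.
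The ideas behind Proposition \ref{key} have a history. Its local step is the
eigensheaf decomposition of a cyclic cover \cite[\S3]{EV2}. Chern classes are
expressed through residues of logarithmic connections in \cite{Ohtsuki} and
\cite[App.\ B]{EV1}, and related statements in Chow groups appear in \cite{IS}.
The analogous cokernel for tame extensions of number fields was studied by
Chase \cite{Chase}. None of these results is assumed here.

We work over $\CC$ with rational Chow groups of Deligne--Mumford stacks
\cite{Vistoli}. We use the Grothendieck--Riemann--Roch formula
$\ch(p_!F)=p_*(\ch(F)\,{\rm td}(T_p))$ only for representable projective
morphisms of smooth stacks, see \cite{Toen}. The fractional part of $x$ is
written $\{x\}$.

\section{Chains of Rational Curves}

Put $\rho=d-1$ and $b=2g-2+2d=2(k+1)\rho$. Let $\tH$ be the normalized stack of
admissible covers with $b$ ordered branch points. We recall its structure from
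\cite[\S4]{HM} and \cite{ACV}. It is smooth and proper, with projective coarse
space. We may remove closed subsets of codimension $\ge2$, and we call the
remaining base $B$. In particular we assume that the target curves have at most
one node.

Let $\Sigma$ be an irreducible component of the boundary divisor $S_{j,\mu}$,
where $\mu=(m_1,\dots,m_n)$ is a partition of $d$, and put
$m={\rm lcm}(m_1,\dots,m_n)$. Over $\Sigma$ the target is $P_1\cup P_2$, with
$b-j$ branch points on $P_1$ and $j$ on $P_2$. Near the node the universal
target $\PP$ is given by $uv=s^m$, where $s$ is a local equation of $\Sigma$ and
$u$ is a coordinate on $P_1$. The universal cover of degree $d$ is \'etale away
from the nodes and the disjoint branch sections $\Xi_1,\dots,\Xi_b$. Its
monodromy is a transposition around a section, and has cycle type $\mu$ on a
small loop in $P_1$ around the node. We put $\Xi=\sum\Xi_a$.

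Let $p:\tP\to B$ be the minimal resolution of $\PP$. Then
$p^*\Sigma=R_0+\dots+R_m$ is a family of chains of rational curves from
$R_0=P_1$ to $R_m=P_2$, and $u$ vanishes to order $i$ along $R_i$. We suppress
the dependence of $R_i,j,\mu,m$ on $\Sigma$.

For $1\le i\le m$ we call $\Gamma_i=R_i+\dots+R_m$ a \emph{tail}. We write
$\deg_i$ for the degree of a divisor class or a vector bundle on a fibre of
$\Gamma_i\to\Sigma$. On the curves of a chain, $\Gamma_i$ has degree $1$ on
$R_{i-1}$, degree $-1$ on $R_i$ and degree $0$ elsewhere. Hence
\begin{equation}\label{degi}
\deg_i\Big(\sum_l a_lR_l\Big)=a_{i-1}-a_i .
\end{equation}
The class $\omega=c_1(\omega_p)$ has degree $-1$ on $R_0$ and $R_m$ and degree
$0$ on the other $R_l$. So $\deg_i\omega=-1$, and clearly $\deg_i\Xi=j$.

\begin{lemma}\label{squares}
If a $\QQ$-divisor class $D$ on $\tP$ has degree $0$ on the fibres of $p$, then
$$
p_*(D^2)=-\sum_\Sigma\sum_{i=1}^m(\deg_iD)^2\,\Sigma .
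$$
\end{lemma}
\begin{proof}
The class is trivial on the generic fibre, so
$D=p^*D_0+\sum_\Sigma\sum_iz_i\Gamma_i$. By \eqref{degi} we have
$z_i=-\deg_iD$. Now multiply by $D$ and use $p_*(D\cdot p^*D_0)=0$ and
$p_*(D\cdot\Gamma_i)=(\deg_iD)\Sigma$.
\end{proof}

Adjunction gives $\omega\cdot\Xi_a=-\Xi_a^2$. Thus $(\omega+2\Xi_1)^2=\omega^2$,
and as $\deg_i(\omega+2\Xi_1)=\pm1$ the lemma gives
$p_*\omega^2=-\sum m\,\Sigma$. Next,
$(\Xi+\frac b2\omega)^2=(1-b)\Xi^2+\frac{b^2}4\omega^2$ and
$\deg_i(\Xi+\frac b2\omega)=j-\frac b2$. Applying the lemma again we obtain the
familiar formula
\begin{equation}\label{psi}
p_*\Xi^2=-\sum_\Sigma m\,\frac{j(b-j)}{b-1}\,\Sigma .
\end{equation}

\section{The Divisor of a Generically Trivial Bundle}

Let $F$ be a vector bundle of rank $\rho$ on $\tP$ that is trivial on the
general fibre. After shrinking $B$ in codimension $2$, the torsion-free sheaf
$p_*F$ is locally free. The evaluation map $p^*p_*F\to F$ is an isomorphism
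over a dense open subset of $B$. The zero divisor $Q$ of its determinant can
therefore be written uniquely as
$$
Q=p^*Q_0+A ,
$$
with $Q_0$ effective and $A$ supported on the chains, with smallest coefficient
$0$ on each chain. The sheaf $R^1p_*F$ is torsion; let $[R^1p_*F]$ be its cycle
in codimension one.

\begin{definition}
We let $\mm(F)$ be the effective divisor $Q_0+[R^1p_*F]$.
\end{definition}

If $F$ is trivial on a smooth fibre, then near that fibre $R^1p_*F=0$ and
evaluation is an isomorphism. If it is not trivial there, it has a negative
summand, so evaluation is nowhere surjective on the fibre. Thus over
$\mathcal H_{d,g}$ the support of $\mm(F)$ is the locus where $F$ is not
trivial.

This is the divisor of \cite[Defs.\ 7.1, 7.2]{GK}. There one chooses $A'$
supported on the chains such that $c_1(F)-A'$ is a pullback. One shifts $-A'$
by whole fibres until its largest coefficient on each chain is $0$, and adds
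the result to $Q+p^*[R^1p_*F]$. Since
\begin{equation}\label{c1F}
c_1(F)=p^*\big(c_1(p_*F)+Q_0\big)+A ,
\end{equation}
formula \eqref{degi} shows that $A'-A$ consists of whole fibres. So the shifted
divisor is $-A$ and the sum is $p^*\mm(F)$.

For a bundle $F$ of rank $\rho$ and for $t\in\ZZ^m$ put
$$
\Delta(F)=p_*\Big(\frac{c_1(F)^2}{2\rho}-\ch_2(F)\Big),\qquad
\Phi(t)=\frac1{2\rho}\sum_{i=1}^mt_i^2+
\frac12\min_{0\le l\le m}\Big(\sum_{i>l}t_i-\sum_{i\le l}t_i\Big).
$$
The Bogomolov class $\Delta(F)$ is unchanged by twisting with a line bundle.

\begin{proposition}\label{general}
With $t_i=\deg_iF$ we have $\mm(F)=\Delta(F)+\sum_\Sigma\Phi(t)\,\Sigma$.
\end{proposition}
\begin{proof}
Grothendieck--Riemann--Roch for $\OO_{\tP}$ gives $p_*{\rm td}_2(T_p)=0$. For
$F$ it then gives
$$
c_1(p_*F)-[R^1p_*F]=p_*\ch_2(F)-\tfrac12p_*(c_1(F)\,\omega).
$$
Insert \eqref{c1F}. Since $\omega$ has degree $-2$ on the fibres, $c_1(p_*F)$
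cancels, and we get
$$
\mm(F)=-p_*\ch_2(F)+\tfrac12p_*(A\,\omega)
=\Delta(F)+p_*\Big(\frac{A\,\omega}2-\frac{A^2}{2\rho}\Big).
$$
For any divisor $A'=\sum a_lR_l$ on one chain with $\deg_iA'=t_i$ we have
$p_*(A'\omega)=-(a_0+a_m)\Sigma$ and
$\sum_{i>l}t_i-\sum_{i\le l}t_i=2a_l-a_0-a_m$. By Lemma \ref{squares},
\begin{equation}\label{PhiA}
\Phi(t)\,\Sigma=(\min_la_l)\,\Sigma+
p_*\Big(\frac{A'\omega}2-\frac{A'^2}{2\rho}\Big).
\end{equation}
For the part of $A$ over $\Sigma$ the minimum is $0$, and the result follows.
\end{proof}

\begin{remark}\label{multiplicities}
The multiplicity of $\Sigma$ in $\mm(F)$ depends only on $F$ near
$p^{-1}(\Sigma)$. If $F$ is modified only over $\Sigma$, then $\mm(F)$ changes
by a multiple of $\Sigma$. That multiple is determined by its class, because a
non-zero effective divisor on a projective variety is not torsion. So
comparing coefficients in our formulas for such modifications compares actual
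multiplicities, although the boundary classes need not be independent.
\end{remark}

\section{The Chern Character of the Cover}

Let $\pi:Y\to\tP$ be the normalization of $\tP$ in the universal cover of
degree $d$, and put $\mathcal A=\pi_*\OO_Y$. The trace splits $\mathcal A$ as
$\OO\oplus\ker({\rm tr})$, and $V$ is the dual of $\ker({\rm tr})$.

The \emph{exponents} of $\Sigma$ are the $d$ numbers $x=a/m_\nu$ with
$1\le\nu\le n$ and $0\le a<m_\nu$, counted with multiplicity. For each of them
put
$$
D_x=\sum_{i=0}^{m}\{ix\}\,R_i .
$$
This $\QQ$-divisor is supported on the exceptional chain
$E=R_1\cup\dots\cup R_{m-1}$. Let $\mathcal D$ be the family consisting of
$\Xi/2$ and the $D_x$ for all $\Sigma$ and $x$.

\begin{proposition}\label{key}
The sheaf $V$ is locally free and
$\ch(V)=\rho+\sum_{D\in\mathcal D}(e^D-1)$.
\end{proposition}
\begin{proof}
Where $\pi$ is \'etale, the orderings of its fibres form a principal
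$S_d$-cover. Let $f:X\to\tP$ be the normalization of $\tP$ in this cover.
Evaluation at the $d$ ordered points identifies the sections of $\mathcal A$
with the $S_d$-equivariant $\CC^d$-valued functions on $X$. This gives a map
$$
\varphi:f^*\mathcal A\longrightarrow\OO_X\otimes\CC^d .
$$
It is an isomorphism outside the preimages of $\Xi$ and the chains $E$, which
are pairwise disjoint. We shall show that $\mathcal A$ is locally free, that
each $f^*D$ is a Cartier divisor, and that
\begin{equation}\label{coker}
\operatorname{coker}\varphi\cong\bigoplus_{D\in\mathcal D}\OO_{f^*D}.
\end{equation}

Consider a chain $E$, so $m\ge2$. A small analytic neighbourhood of a node of
$\PP$ is the product of a polydisc and the quotient of a bidisc by $\ZZ/m\ZZ$,
via $(u,v,s)=(y^m,z^m,yz)$. Let $\Omega$ be its preimage in $\tP$. Then
$\Omega-E$ has fundamental group $\ZZ/m\ZZ$, generated by a loop in $P_1$ around
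the node. The monodromy of this loop has type $\mu$, hence order $m$. So every
connected component $\Omega'$ of $f^{-1}(\Omega-E)$ is a universal cover of
$\Omega-E$ and carries the function $u^{1/m}=y$. The deck transformation that
multiplies $u^{1/m}$ by $\exp(2\pi\sqrt{-1}/m)$ is an element $\tau\in S_d$ of
type $\mu$. It does not depend on the coordinates, since $u$ is unique up to a
unit. As $X$ is normal, every point of $f^{-1}(E)$ has a neighbourhood meeting
only one $\Omega'$. Hence $\tau$ is constant on each connected component $K$ of
$f^{-1}(E)$.

Fix $K$. Choose a basis $(\epsilon_x)$ of $\CC^d$, indexed by the exponents,
with $\tau\epsilon_x=\exp(2\pi\sqrt{-1}\,x)\,\epsilon_x$. Restrict equivariant
functions to an $\Omega'$ adjacent to $K$. Over $s\ne0$ the local sections of
$\mathcal A$ become the sums $\sum h_xu^x\epsilon_x$, with $h_x$ holomorphic on
the target. Since $Y$ is normal, such a section extends across $s=0$ exactly
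when it is locally bounded. This means that each $h_x$ is meromorphic with
${\rm ord}_{R_i}h_x+ix\ge0$ for all $i$. Therefore
$$
\mathcal A|_\Omega=\bigoplus_x
\OO_\Omega\Big(\sum_i\lfloor ix\rfloor R_i\Big)\,u^x\epsilon_x .
$$
This is locally free, and a local generator $h_xu^x$ of the summand indexed by
$x$ is a function on $X$ with divisor $f^*D_x$. So $f^*D_x$ is Cartier, and near
$K$ the image of $\varphi$ is $\bigoplus_x\OO_X(-f^*D_x)\,\epsilon_x$. The same
basis $(\epsilon_x)$ serves along all of $K$, so this proves \eqref{coker} near
$K$.

Along $\Xi$ the same argument applies with $u$ a local equation of $\Xi$, with
$\tau$ a transposition and with exponents $1/2,0,\dots,0$. It gives the summand
$\OO_{f^*\Xi/2}$, and \eqref{coker} follows.

The map $\varphi$ is injective, being generically an isomorphism of vector
bundles on the reduced space $X$. So the sheaf \eqref{coker} has the two
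resolutions $f^*\mathcal A\to\OO_X^d$ and
$\bigoplus\OO_X(-f^*D)\to\bigoplus\OO_X$. The fibre product of $\OO_X^d$ and
$\bigoplus\OO_X$ over this sheaf is an extension of $\bigoplus\OO_X$ by
$f^*\mathcal A$, and also of $\OO_X^d$ by $\bigoplus\OO_X(-f^*D)$. Hence
$$
\ch(f^*\mathcal A)=d+\sum_{D\in\mathcal D}(e^{-f^*D}-1).
$$
Cap with $[X]$, push forward by $f$ and divide by $d!$. Removing the trivial
summand of $\mathcal A$ and dualizing gives the formula.
\end{proof}

For $0\le i\le m$ put $\delta_i=d-\sum_\nu\gcd(m_\nu,i)$. Then
$0\le\delta_i\le d-n$ and $\delta_0=\delta_m=0$. We also put
$$
w_i=\frac{\delta_{i-1}-\delta_i}2,\qquad
\beta=\frac1{12}\Big(d-\sum_{\nu=1}^n\frac1{m_\nu}\Big)
+\frac{j(b-j)(d-2)}{8(b-1)(d-1)} .
$$

\begin{corollary}\label{DeltaV}
We have $c_1(V)=W/2$ with $W=\Xi+\sum_\Sigma\sum_i\delta_iR_i$, so that
$\deg_iV=j/2+w_i$. Moreover
$$
\Delta(V)=\sum_\Sigma\Big(m\beta-\frac1{2\rho}\sum_{i=1}^mw_i^2\Big)\Sigma .
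$$
\end{corollary}
\begin{proof}
The formula for $c_1(V)=\sum D$ follows from
$\sum_{a=0}^{m_\nu-1}\{ia/m_\nu\}=(m_\nu-\gcd(m_\nu,i))/2$. As $\Xi$ misses the
exceptional chains, Lemma \ref{squares} gives
$$
p_*c_1(V)^2=\tfrac14p_*\Xi^2-\sum_\Sigma\sum_iw_i^2\,\Sigma .
$$
The $m$ numbers $\deg_iD_x=\{(i-1)x\}-\{ix\}$ equal $-x$ or $1-x$ and have sum
$0$. So $1-x$ occurs $mx$ times, and $p_*D_x^2=-mx(1-x)\Sigma$. The sum of
$x(1-x)$ over $x=a/m_\nu$ with $0\le a<m_\nu$ is $(m_\nu-1/m_\nu)/6$. Since
$\ch_2(V)=\frac12\sum D^2$, we find
$$
p_*\ch_2(V)=\tfrac18p_*\Xi^2-\sum_\Sigma\frac m{12}
\Big(d-\sum_\nu\frac1{m_\nu}\Big)\Sigma .
$$
Now combine the two expressions and use \eqref{psi}.
\end{proof}

\section{The Classes of the Extended Maroni Divisors}

For each $\Sigma$ write the integer $\deg_mV=(j+d-n)/2$ as $q\rho+r$ with
$0\le r<\rho$, and put
$$
c=d-n-2r=2q\rho-j .
$$
The standard line bundle $M$ of \cite[Def.\ 6.2]{GK} belongs to the following
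divisor. Start with $-(k+1)\Xi_1$. For each $\Sigma$ subtract $q\sum(m-i)R_i$ if
$\Xi_1$ meets $R_0$, and subtract $(k+1-q)\sum iR_i$ if $\Xi_1$ meets $R_m$. In
both cases \eqref{degi} gives $\deg_iM=-q$. Hence
\begin{equation}\label{tst}
\deg_i(V\otimes M)=w_i-c/2 .
\end{equation}
By Ballico's theorem $V\otimes M$ is trivial on the general fibre. For a divisor
$N$ supported on the chains we put
$$
\mm_{\rm st}=\mm(V\otimes M),\qquad \mm_N=\mm(V\otimes M\otimes\OO(N)).
$$
These are effective divisors, and over $\mathcal H_{d,g}$ their support is the
Maroni divisor.

\begin{theorem}[{\cite[Thm.\ 8.3]{GK}}]\label{standard}
The class of $\mm_{\rm st}$ is $\sum\sigma_{j,\mu}S_{j,\mu}$, where
$$
\sigma_{j,\mu}=m\left(-\frac{|c|}4+\frac{c^2}{8(d-1)}
+\frac1{12}\Big(d-\sum_{\nu=1}^n\frac1{m_\nu}\Big)
+\frac{j(b-j)(d-2)}{8(b-1)(d-1)}\right).
$$
\end{theorem}
\begin{proof}
Let $t_i=w_i-c/2$. Since $\sum w_i=0$, we have
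$$
\sum_it_i^2=\sum_iw_i^2+\frac{mc^2}4,\qquad
\sum_{i>l}t_i-\sum_{i\le l}t_i=\delta_l+\Big(l-\frac m2\Big)c .
$$
As $\delta_l\ge0=\delta_0=\delta_m$, the minimum of the last expression is
$-m|c|/2$. Hence
$\Phi(t)=\frac1{2\rho}\sum w_i^2+mc^2/(8\rho)-m|c|/4$. Now apply Proposition
\ref{general} and Corollary \ref{DeltaV}.
\end{proof}

Interchanging $P_1$ and $P_2$ replaces $c$ by a number $c'\equiv-c\pmod{2\rho}$.
Both have absolute value less than $2\rho$, so $|c'|$ is $|c|$ or $2\rho-|c|$.
This leaves $\sigma_{j,\mu}$ unchanged.

We now vary $N$. For an integer $t$ with remainder $\bar t\in[0,\rho)$ modulo
$\rho$ put
\begin{equation}\label{eta}
\eta_\rho(t)=\frac{\bar t(\rho-\bar t)}{2\rho}
=\frac\rho2\Big(\frac14-\varepsilon^2\Big),
\end{equation}
where $\varepsilon$ is the distance from $t/\rho-1/2$ to $\ZZ$. Note that
$\eta_\rho(-t)=\eta_\rho(t)$.

\begin{lemma}\label{twist}
Let $F$ be as in Proposition \ref{general}. The minimum of $\Phi$ over the
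twists $F\otimes\OO(N)$ is $-\sum_i\eta_\rho(\deg_iF)$. One $N$ attains it for
all $\Sigma$ simultaneously.
\end{lemma}
\begin{proof}
Twisting by $\OO(-\Gamma_i)$ raises $t_i$ by $\rho$ and changes no other degree
on a tail. So the $t_i$ run independently through their classes modulo $\rho$.
We have
$$
2\rho\,\Phi(t)=\min_l\Big(\sum_{i\le l}t_i(t_i-\rho)
+\sum_{i>l}t_i(t_i+\rho)\Big).
$$
On a residue class, both $t(t-\rho)$ and $t(t+\rho)$ have minimum
$-\bar t(\rho-\bar t)$. This gives the lower bound, and it is attained for
$t_i=\bar t_i$ and $l=m$.
\end{proof}

As in \cite[Section 9]{GK}, put $e_m=0$ and choose $e_{m-1},\dots,e_0$
successively so that
$$
e_i+\frac{(m-i)(d-1+c)-\delta_i}{2(d-1)}\in\ZZ
\qquad\text{and}\qquad |e_i-e_{i+1}|\le\tfrac12 .
$$

\begin{theorem}[{\cite[Thm.\ 9.3]{GK}}]\label{minimal}
One of the divisors $\mm_N$ is contained in all the others. Its class, that is,
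the class of $\bigcap_N\mm_N$, is the sum of boundary classes in which $\Sigma$
has coefficient
$$
m\beta-\frac1{8(d-1)}\sum_{i=1}^m(\delta_{i-1}-\delta_i)^2
-\frac{d-1}2\Big(\frac m4-\sum_{i=1}^m(e_{i-1}-e_i)^2\Big).
$$
\end{theorem}
\begin{proof}
The $\mm_N$ agree over $\mathcal H_{d,g}$. By Remark \ref{multiplicities}, the
$N$ of Lemma \ref{twist} minimizes the multiplicity along every $\Sigma$. By
Corollary \ref{DeltaV} and \eqref{tst} its coefficient is
$$
m\beta-\frac1{2\rho}\sum_iw_i^2-\sum_i\eta_\rho(w_i-c/2).
$$
Finally $e_{i-1}-e_i\equiv(w_i-c/2)/\rho-1/2\pmod\ZZ$, so \eqref{eta} turns this
into the stated formula.
\end{proof}

\section{Variation of the Line Bundle on the Cover}

The proof of the main results is complete. We now apply Proposition
\ref{general} to the further modifications of $V$ considered in \cite{GK}.

Let $Z$ be an effective Cartier divisor on $Y$ lying over the boundary, and put
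$\LL=\OO_Y(Z)$. The sheaf $\pi_*\LL$ is locally isomorphic to $\mathcal A$, hence
locally free. As in \cite[Assumption 10.2]{GK} we assume that its section $1$
vanishes nowhere. We put
$$
V_\LL=(\pi_*\LL/\OO)^\vee,\qquad
\mm_{\LL,N}=\mm(V_\LL\otimes M\otimes\OO(N)).
$$
Let $\widetilde Y\to Y$ be any projective resolution, and let $U$ be the
ramification divisor of $\tilde\pi:\widetilde Y\to\tP$. We denote the pullback
of $Z$ again by $Z$, and put $Z'=\tilde\pi_*Z$ and $G=\rho N-Z'$. Let $A$ be a
divisor on the chains with the degrees \eqref{tst}. Write $\min(A)$ for the
boundary divisor whose coefficient at $\Sigma$ is the smallest coefficient of
$A$ on that chain.

\begin{theorem}[{\cite[Thm.\ 10.4]{GK}}]\label{difference}
The class $\mm_{\rm st}-\mm_{\LL,N}$ equals
$$
\min(A)-\min(A+G)+p_*\Big(\frac{\tilde\pi_*(Z^2-ZU)}2
-\frac{Z'(Z'-W)}{2\rho}+\frac{G(G+2A-\rho\,\omega)}{2\rho}\Big).
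$$
\end{theorem}
\begin{proof}
The higher direct images of $\OO_{\widetilde Y}$ on $Y$ are supported in
codimension $\ge2$. Their product with $\LL-\OO$ therefore has Chern character
zero in degrees $\le2$. So Grothendieck--Riemann--Roch for $\tilde\pi$ and
$\LL-\OO$ gives $c_1(V_\LL)=c_1(V)-Z'$ and
$\ch_2(V_\LL)=\ch_2(V)+\frac12\tilde\pi_*(Z^2-ZU)$. Hence
\begin{equation}\label{DeltaL}
\Delta(V_\LL)-\Delta(V)=
p_*\Big(\frac{Z'(Z'-W)}{2\rho}-\frac{\tilde\pi_*(Z^2-ZU)}2\Big).
\end{equation}
Now use Proposition \ref{general}, and apply \eqref{PhiA} to $A$ and $A+G$.
\end{proof}

Finally we take up the special case of \cite[Section 11]{GK}, in which some
$m_\nu$ is $1$ and the corresponding component over $P_1$ has degree $1$. That
is, $d\ge3$ and $Y$ contains a chain of divisors $T_0\cup\dots\cup T_{m-1}$ along
which $\pi$ is \'etale and which maps isomorphically to
$R_0\cup\dots\cup R_{m-1}$. Let $y_i=(b-j)/2-w_i$ be the degree of $V$ on
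$R_0+\dots+R_{i-1}$.

\begin{theorem}[{cf.\ \cite[Thm.\ 11.3]{GK}}]\label{special}
Let $N$ be arbitrary and let $Z$ run through the effective divisors supported on
the $T_i$. The least coefficient of $\Sigma$ in $\mm_{\LL,N}$ is
$$
m\beta-\frac1{8(d-2)}\sum_{i=1}^m(\delta_{i-1}-\delta_i)^2
-\frac{m(b-j)^2}{8(d-1)(d-2)}-\sum_{i=1}^m\eta_{d-2}(y_i).
$$
\end{theorem}
\begin{proof}
Write $Z=\sum_{i=1}^mx_i(T_0+\dots+T_{i-1})$. It occupies only one sheet, so the
section $1$ vanishes nowhere. We have $ZU=0$, $\tilde\pi_*Z^2=Z'^2$,
$\deg_iZ'=x_i$ and $p_*(Z'W)=2\sum x_iy_i\,\Sigma$. Since $\rho$ divides $b/2$,
also $\deg_iV_\LL\equiv-(x_i+y_i)\pmod\rho$. By \eqref{DeltaL} and Lemma
\ref{twist}, the coefficient for the best $N$ is
$m\beta-\frac1{2\rho}\sum w_i^2+\sum h(x_i,y_i)$, where
$$
h(x,y)=\frac{(\rho-1)x^2-2xy}{2\rho}-\eta_\rho(x+y).
$$
The difference $h(x+1,y)-h(x,y)=x-\lfloor(x+y)/\rho\rfloor$ is non-decreasing in
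$x$ and vanishes at $x=\lfloor y/(\rho-1)\rfloor$. So this $x$ gives the
minimum. There $x+y$ has the same remainder modulo $\rho$ as $y$ has modulo
$\rho-1$, and substitution gives
$$
h(x,y)=-\frac{y^2}{2\rho(\rho-1)}-\eta_{\rho-1}(y).
$$
A permutation of type $\mu$ is a product of no fewer than $d-n$ transpositions,
so $b-j\ge d-n\ge\delta_{i-1}$. Hence $y_i\ge0$ and the optimal $Z$ is
effective. It remains to use $\sum y_i^2=m(b-j)^2/4+\sum w_i^2$.
\end{proof}

\begin{remark}
The numbers $e_i$ of \cite[Section 11]{GK} satisfy
$e_{i-1}-e_i\equiv\frac12-y_i/(d-2)$ modulo $\ZZ$, so by \eqref{eta} this is the
formula of \cite[Thm.\ 11.3]{GK}. It is phrased there for
$\bigcap_{\LL,N}\mm_{\LL,N}$, but the optimization there also runs over the $Z$
supported on the $T_i$. This restriction is necessary. Take $d=5$, $\mu=(1^5)$
and $b-j=8$, and let the cover of $P_1$ consist of a line $T_0$, a double cover
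$C_1$ with two branch points and a double cover with six. Theorem \ref{special}
gives $\beta-1$. For $Z=4(T_0+C_1)$, formula \eqref{DeltaL} gives $-2\Sigma$, so
Lemma \ref{twist} yields a coefficient at most $\beta-2$.
\end{remark}

\end{document}
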